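\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{convention*}{Convention}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\cc}{\mathbf c}
\newcommand{\mm}{\mathbf m}
\newcommand{\bt}{\mathbf t}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\bphi}{\boldsymbol\phi}
\DeclareMathOperator{\dist}{dist}
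\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{Large sets without polynomial differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $h\in\Z[x]$ has degree $d\geq 2$, then the greedy algorithm finds a subset of $\{1,\ldots,N\}$ of size about $N^{1 - 1/d}$ in which no two distinct elements differ by a value of $h$. We show that for every such $h$ this bound can be improved by a power of $N$, which solves a problem of Younis. For the polynomials $x^2 + x$ and $x^2 - 1$ named in that problem, we raise the exponent from $1/2$ to $2/3 - \epsilon$. We also construct subsets of $\{1,\ldots,N\}$ of size $N^{5/6 - o(1)}$ containing no configuration $x,\, x + y,\, x + y^2$ with $y\neq 0$, improving on the exponent $0.7685\ldots$ of Younis. In each case all of $\{1,\ldots,N\}$ can be partitioned into the corresponding number of such sets.
\end{abstract}

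\maketitle

\section{Introduction}

Fix a polynomial $h\in\Z[x]$ of degree $d\geq 2$, and write $[N] = \{1,\ldots,N\}$. By a theorem of Furstenberg \cite{Furstenberg} and S\'ark\"ozy \cite{Sarkozy}, every set of integers of positive upper density contains two distinct elements whose difference is a square. Kamae and Mend\`es France \cite{KMF} showed that the squares can be replaced by the values of $h$ exactly when $h$ is \emph{intersective}, i.e.\ has a root modulo every positive integer. The quantitative problem concerns the following functions:

\begin{definition}
\label{definitionfree}
A set $A\subset\Z$ is \emph{$h$-free} if $a - b\notin h(\Z)$ for all distinct $a,b\in A$. We denote by $D_h(N)$ the largest cardinality of an $h$-free subset of $[N]$, and by $\chi_h(N)$ the least number of $h$-free sets into which $[N]$ can be partitioned. Thus $D_h(N)\geq N/\chi_h(N)$.
\end{definition}

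For upper bounds on $D_h(N)$ see e.g.\ \cite{Rice, GreenSawhney, FanLott}; this paper is about lower bounds. Since $h$ takes $O(N^{1/d})$ values in $[-N,N]$, the greedy algorithm gives
\begin{equation}
\label{greedy}
\chi_h(N) \lesssim N^{1/d}, \qquad D_h(N) \gtrsim N^{1 - 1/d},
\end{equation}
where $\lesssim$ and $\gtrsim$ denote inequalities up to a factor independent of $N$.

For monomials, Ruzsa \cite{Ruzsa} improved the exponent in \eqref{greedy} by restricting digits in a suitable base. For $h(x) = x^2$ his exponent $0.7330\ldots$ was raised to $0.7334\ldots$ in \cite{BeigelGasarch, Lewko}, and recently to $0.7527\ldots$ by Krachun \cite{Krachun}. Younis \cite[Theorem 1.6]{Younis} extended Ruzsa's construction to certain polynomials divisible by $x^2$, such as $x^2 + 5x^3$. These constructions exploit a multiple root, near which $h$ omits many $p$-adic values. Near a simple root there is no such obstruction: for instance, by Hensel's lemma $x^2 + x$ represents every multiple of $p$ modulo every power of $p$. Younis \cite[\S6]{Younis} posed the problem of relaxing his conditions on $h$, and in particular of treating polynomials with terms of degree less than $2$, such as $x^2 + x$ and $x^2 - 1$. As far as we know, the exponent in \eqref{greedy} has not been improved for either of these. We show that no condition on $h$ is needed:

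\begin{theorem}
\label{theorem1}
There is an absolute constant $c > 0$ such that for every $h\in\Z[x]$ of degree $d\geq 2$,
\[
\chi_h(N) \lesssim N^{1/d - c/d^3}, \qquad D_h(N) \gtrsim N^{1 - 1/d + c/d^3}.
\]
\end{theorem}

For the polynomials covered by \cite{Ruzsa, Younis}, Theorem \ref{theorem1} is not meant to compete with the exponents found there. For most other polynomials, a different construction saves a fixed proportion of the exponent $1/d$:

\begin{theorem}
\label{theorem2}
Fix $h\in\Z[x]$ of degree $d\geq 2$. The bounds
\[
\chi_h(N) \lesssim N^{\kappa/d + \epsilon}, \qquad D_h(N) \gtrsim N^{1 - \kappa/d - \epsilon}
\]
hold for every $\epsilon > 0$ in each of the following cases:
\begin{itemize}
\item[(i)] $\kappa = 2/3$, if there is a prime $p$ such that every root $\rho\in\Z_p$ of $h$ is rational and satisfies $h'(\rho)h''(\rho)\neq 0$.
\item[(ii)] $\kappa = 3/4$, if $h$ has no repeated roots and $h''(\rho)\neq 0$ for every root $\rho\in\Z$.
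\item[(iii)] $\kappa = 1/2$, if $h$ has no repeated roots and no roots in $\Z$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{corollaryquadratic}
If $h\in\Z[x]$ is a quadratic polynomial with distinct roots, e.g.\ $h(x) = x^2 + x$ or $h(x) = x^2 - 1$, then $D_h(N)\gtrsim N^{2/3 - \epsilon}$ for every $\epsilon > 0$.
\end{corollary}
\begin{proof}
If the roots of $h$ are rational, then the hypothesis of Theorem \ref{theorem2}(i) holds for every prime. Otherwise it holds vacuously for any odd prime modulo which the discriminant of $h$ is not a square.
\end{proof}

\begin{remark*}
Case (i) includes the typical polynomial vanishing at the origin, namely $h(x) = xg(x)$ with $g$ irreducible of degree at least $2$ and $g'(0)\neq 0$. Indeed, by the Chebotarev density theorem there is a prime modulo which $g$ has no root. Case (iii) is of interest for intersective polynomials without rational roots, such as $(x^3 - 19)(x^2 + x + 1)$ \cite{BerendBilu}.
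\end{remark*}

We indicate where the exponent in Corollary \ref{corollaryquadratic} comes from. If $n = y + y^2$ and $Q$ divides $y$, then $y\equiv n - n^2 \pmod{Q^3}$, so $u = n/Q$ satisfies
\[
\frac{u^2}{Q} \equiv \frac{n}{Q^3} - \frac{y}{Q^3} \pmod 1.
\]
When $Q$ is slightly larger than $N^{1/6}$ the last term is negligible, and a few colors suffice to keep $n/Q^3$ close to an integer for all monochromatic differences $n$. Then $u^2/Q$ is close to an integer as well. On the other hand, with about $Q^{1/2}$ colors one can arrange that $u^2/Q$ is congruent modulo $1$ to the squared length of a short vector in a high-dimensional lattice (Proposition \ref{propositionlattice}). This vector must then vanish, which means that $Q$ divides $u$. Thus the first factor $Q$ of $n$ costs $Q$ colors, but each further factor costs only about $Q^{1/2}$.

Positivity of a sum of squares is familiar in this subject from Behrend's construction \cite{Behrend}. A closer precedent is in Pohoata's paper \cite{Pohoata}, which uses the fact that a nonzero square in a totally real field cannot have trace zero.

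The same lattice applies to the \emph{nonlinear Roth configuration} $\{x,x + y,x + y^2\}$, $y\in\Z\setminus\{0\}$. Quantitative upper bounds for sets avoiding it were first obtained by Peluse and Prendiville \cite{PelusePrendiville}. The best lower bound that we know of is $N^{0.7685\ldots}$, due to Younis \cite[Theorem 1.1]{Younis}; for a construction in certain finite fields, see \cite[\S5]{Lewko2}.

\begin{theorem}
\label{theorem3}
There is an absolute constant $C > 0$ such that for all $N\geq 16$, the set $[N]$ can be partitioned into at most
\[
N^{1/6}\exp\big(C\sqrt{\log N\log\log N}\big)
\]
sets, none of which contains a nonlinear Roth configuration. In particular, some subset of $[N]$ of cardinality at least $N^{5/6 - o(1)}$ contains no such configuration.
\end{theorem}

We do not claim that any of these exponents is optimal.

\section{Proof of Theorem \ref{theorem1}}
\label{sectiontheorem1}

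\begin{convention*}
In Sections \ref{sectiontheorem1} and \ref{sectiontheorem2}, implied constants may depend on $h$ and on the auxiliary parameters $p$, $r$, $\epsilon$, and $N$ is assumed to be large in terms of these. We write $\asymp$ when both $\lesssim$ and $\gtrsim$ hold. We denote by $\|t\|$ the distance from $t\in\R$ to $\Z$, while $|\cdot|$ and $\dist$ refer to the Euclidean norm. We fix a number $Y\asymp N^{1/d}$ such that $|h(y)|\leq N$ implies $|y|\leq Y$.
\end{convention*}

Our partitions are built by imposing several conditions on the differences of integers of the same color, so we begin with some bookkeeping.

\begin{definition}
The \emph{cost} of a set $E\subset\Z$ is the least number of colors in a coloring of $\Z$ such that $a - b\in E$ whenever $a$ and $b$ have the same color.
\end{definition}

Clearly $\chi_h(N)\leq\cost(E)$ if $E$ contains no nonzero number $h(y)$ with $|y|\leq Y$.

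\begin{lemma}
\label{lemmacost}
Let $E,E'\subset\Z$, $T\in\N$, $\alpha\in\R$, and $\delta > 0$.
\begin{itemize}
\item[(a)] $\cost(E\cap E')\leq\cost(E)\cost(E')$.
\item[(b)] $\cost(T\Z)\leq T$, and $\cost\{n : \|\alpha n\| < \delta\}\leq\lceil 1/\delta\rceil$.
\item[(c)] If $F\subset\Z\setminus\{0\}$ is finite, then $\cost(\Z\setminus F)\leq 2\#(F) + 1$.
\item[(d)] $\cost\{n : T\nmid n \text{ or } n/T\in E\}\leq\cost(E)$.
\item[(e)] $\cost\{Tu + v : u\in E,\; v\in\Z,\; |v| < T/2\}\leq 2\cost(E)$.
\item[(f)] If $L\leq\Z^r$ has index $S$ and $\bphi\in\R^r$, then
\[
\cost\{n : \dist(n\bphi,L)\leq\delta\}\leq S\lceil\sqrt r/\delta\rceil^r.
\]
\end{itemize}
\end{lemma}
\begin{proof}
For (a), take the product coloring. For (b), color $a$ by its residue modulo $T$, respectively by the position of $\alpha a$ among $\lceil 1/\delta\rceil$ equal half-open arcs of $\R/\Z$. For (c), color greedily along an enumeration of $\Z$. For (d), start from a coloring for $E$ and give $a$ the color of $\lfloor a/T\rfloor$. For (e), record in addition whether the fractional part of $a/T$ is less than $1/2$. For (f), note that $\R^r/L$ is a union of $S$ unit cubes. Cut each into $\lceil\sqrt r/\delta\rceil^r$ cubes of diameter at most $\delta$, and color $a$ by the cube containing $a\bphi$.
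\end{proof}

We will use part (a) without further mention. The next lemma is Ruzsa's construction \cite{Ruzsa}, stated for colorings.

\begin{lemma}
\label{lemmaruzsa}
There is an absolute constant $c_0 > 0$ such that for all $Z\geq 1$,
\[
\cost\big(\Z\setminus\{z^d : 0 < |z|\leq Z\}\big) \lesssim Z^{1 - c_0}.
\]
\end{lemma}
\begin{proof}
Let $p$ be the least prime congruent to $1$ modulo $2d$. The nonzero $d$th powers modulo $p$ form a symmetric set of cardinality $(p - 1)/d$. Coloring $\Z/p\Z$ greedily, we see that the set $E$ of integers which are not nonzero $d$th powers modulo $p$ has cost at most
\[
g := \frac{p - 1}{d} + 1 \leq \frac{3p}{2d}\cdot
\]
Apply Lemma \ref{lemmacost}(d) to $E$ with $T = p^{dj}$ for each integer $0\leq j\leq\log_p Z$, and intersect the resulting sets. If $0 < |z|\leq Z$ and $p^j$ is the exact power of $p$ dividing $z$, then $z^d$ is missing from the $j$th set. The intersection has cost at most $gZ^{\log_p g}$, and
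\[
1 - \log_p g \geq \frac{\log(2d/3)}{\log p}\cdot
\]
By Linnik's theorem \cite{Linnik}, $\log p$ is at most an absolute constant times $\log d$, so the right hand side is bounded below by an absolute positive constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1}]
If $a$ is the leading coefficient of $h$, then $\widetilde h(x) = a^{d - 1}h(x/a)$ is a monic integer polynomial with $\widetilde h(ay) = a^{d - 1}h(y)$. Hence $\chi_h(N)\leq\chi_{\widetilde h}(|a|^{d - 1}N)$, and we may assume that $h$ is monic. Let
\begin{align*}
Z &= Y^{1/(8d^2)},&
X &= Y/Z,&
H &= \big\lceil 2(d + 1)^3(2Z)^{2d}\big\rceil.
\end{align*}
Since $d\geq 2$, we have $X\geq Y^{31/32}$, and
\begin{equation}
\label{parameters}
H^{d + 1}\lesssim Y^{3/8}\leq X^{2/5}, \qquad Y^{d - 1} = o(X^d).
\end{equation}
Write $h_j = h^{(j)}/j!\in\Z[x]$, so that
\begin{equation}
\label{taylor}
h(s + Mz) = \sum_{j = 0}^d M^j h_j(s) z^j.
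\end{equation}
Given a prime $M$, call $s\in\{0,\ldots,M - 1\}$ a \emph{spurious root} if $M\mid h(s)$ but $s$ is not congruent modulo $M$ to any integer root of $h$.

\begin{claim}
\label{claimprime}
There is a prime $M\in[X,2X]$ such that for every spurious root $s$ and every nonzero $\cc\in\Z^{d + 1}$ with $\max_j|c_j|\leq H$,
\[
R_\cc(s,M) := \sum_{j = 0}^d c_j M^j h_j(s) \neq 0.
\]
\end{claim}
\begin{subproof}
Fix $\cc$. Then $R_\cc$ is a nonzero integer polynomial in two variables, of degree at most $d$ and with coefficients $O(H)$. Factor it into irreducible integer polynomials. For each nonconstant factor, we count its zeros $(s,M)$ such that $M\in[X,2X]$ is prime and $s$ is a spurious root.

A linear factor $u_0 + u_1 s + u_2 M$ has no such zeros. Indeed, its coefficients are $O(H)$ by Gelfond's inequality for the height of a product \cite[\S1.6]{BombieriGubler}. If $u_1 = 0$, then a zero would have $M\lesssim H$, contradicting \eqref{parameters}. If $u_1\neq 0$, then at a zero we have $u_1 s\equiv -u_0\pmod M$, so $M$ divides the integer $u_1^d h(-u_0/u_1)$. This integer is $O(H^d)$, so by \eqref{parameters} it vanishes. As $h$ is monic, $-u_0/u_1$ is an integer root of $h$. Since $M\nmid u_1$, this root is congruent to $s$, so $s$ is not spurious.

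Now consider a factor of degree $k\geq 2$. If it is absolutely irreducible, then by the theorem of Bombieri and Pila \cite{BombieriPila} it has $O_{k,\epsilon}(X^{1/k + \epsilon})$ integer zeros in $[0,2X]^2$, uniformly in its coefficients. If not, then each of its rational zeros lies on two distinct conjugate components, so it has $O(1)$ such zeros by B\'ezout's theorem.

Summing over $\cc$, we find that the claim fails for $O(H^{d + 1}X^{0.55}) = O(X^{0.95})$ primes. But $[X,2X]$ contains $\gtrsim X/\log X$ primes.
\end{subproof}

Fix such a prime $M$. Each spurious root can now be excluded at bounded cost:

\begin{claim}
\label{claimkronecker}
For every spurious root $s$ there exists $\alpha_s\in\R$ such that $\|\alpha_s h(s + Mz)\|\geq 1/4$ for all integers $z$ with $|z|\leq 2Z$.
\end{claim}
\begin{subproof}
We use the argument of Bohr and Jessen for Kronecker's theorem \cite{BohrJessen}. Let
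\[
t_0(\alpha) = \alpha h(s) - 1/2, \qquad t_j(\alpha) = \alpha M^j h_j(s) \quad (j = 1,\ldots,d),
\]
and consider the product of Fej\'er kernels
\[
W(\alpha) = \prod_{j = 0}^d \;\sum_{|k| < H}\left(1 - \frac{|k|}{H}\right)e^{2\pi i k t_j(\alpha)} \geq 0.
\]
Expanding the product and using Claim \ref{claimprime} to identify the constant terms, we get
\[
\int_0^1 W(\alpha)\,d\alpha = 1, \qquad \int_0^1 W(\alpha)e^{2\pi i t_j(\alpha)}\,d\alpha = 1 - \frac1H \quad (j = 0,\ldots,d).
\]
So there exists $\alpha$ for which
\[
8\sum_{j = 0}^d\|t_j(\alpha)\|^2 \leq \sum_{j = 0}^d\big(1 - \cos 2\pi t_j(\alpha)\big) \leq \frac{d + 1}{H}\cdot
\]
By \eqref{taylor} and the choice of $H$, for $|z|\leq 2Z$ we have
\[
\left\|\alpha h(s + Mz) - \frac12\right\| \leq (d + 1)(2Z)^d\sqrt{\frac{d + 1}{8H}} \leq \frac14\cdot \qedhere
\]
\end{subproof}

Let $E_0 = \Z\setminus\{z^d : 0 < |z|\leq 2Z\}$, and let $E$ be the set of integers $n$ with the following properties:
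\begin{itemize}
\item[1.] $M\mid n$.
\item[2.] $\|\alpha_s n\| < 1/4$ for every spurious root $s$.
\item[3.] $n = M^d u + v$ for some $u\in E_0$ and $|v| < M^d/2$.
\end{itemize}
There are at most $d$ spurious roots, so by Lemmas \ref{lemmacost}(b,e) and \ref{lemmaruzsa},
\[
\cost(E) \lesssim XZ^{1 - c_0} = Y^{1 - c_0/(8d^2)}.
\]
Suppose that $E$ contains a nonzero number $n = h(y)$ with $|y|\leq Y$. By property (1), $y$ is a root of $h$ modulo $M$. If $y = s + Mz$ with $s$ spurious, then $|z|\leq 2Z$, and property (2) contradicts Claim \ref{claimkronecker}. So $y = \rho + Mz$ for some integer root $\rho$ of $h$. Again $|z|\leq 2Z$, and $z\neq 0$ because $n\neq 0$. By \eqref{taylor} and \eqref{parameters},
\[
|n - M^d z^d| \lesssim Y^{d - 1} = o(M^d).
\]
Thus the integer $u$ in property (3) equals $z^d$, which is not in $E_0$. This contradiction shows that $\chi_h(N)\leq\cost(E)$, and the theorem follows with $c = c_0/8$.
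\end{proof}

\section{Proof of Theorem \ref{theorem2}}
\label{sectiontheorem2}

We first construct the lattice mentioned in the introduction. It is defined by a vector $(1/Q_1,\ldots,1/Q_r)$ with $Q_1\mid\cdots\mid Q_r$, of the kind used by Fishman and Simmons \cite[\S2]{FishmanSimmons} to obtain lower bounds in simultaneous approximation. The congruence in \eqref{lattice} is an instance of the discriminant form of an integral lattice (cf.\ \cite{Nikulin}).

\begin{proposition}
\label{propositionlattice}
Fix $r\in\N$, let $P\geq 4$ be a power of a prime $p$, and let $S = P^r$ and $Q = P^{2r}$. Then there exist a lattice $L$ with $S\Z^r\leq L\leq\Z^r$, of index $S$ in $\Z^r$, and a vector $\btheta\in\R^r$ with $Q\btheta\in L$, such that the following holds. If $u\in\Z\setminus Q\Z$ and $\vv\in u\btheta + L$, then
\begin{equation}
\label{lattice}
|\vv|^2 \geq P^{-2}, \qquad |\vv|^2 \equiv \frac{u^2}{Q} \pmod 1.
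\end{equation}
\end{proposition}
\begin{proof}
Let
\[
\xx = \left(\frac1P,\frac1{P^2},\ldots,\frac1{P^r}\right), \qquad L = \{\mm\in\Z^r : \mm\cdot\xx\in\Z\}.
\]
Then $L$ is the kernel of a surjection $\Z^r\to S^{-1}\Z/\Z$, so it has index $S$ and contains $S\Z^r$. We have $|\xx|^2 = \omega/Q$, where $\omega = 1 + P^2 + \cdots + P^{2r - 2}$. Since $\omega\equiv 1\pmod{P^2}$ and $P\geq 4$, the number $\omega$ is the square of a unit in $\Z_p$, even if $p = 2$. So there exists $\lambda\in\Z$ with $\lambda^2\omega\equiv 1\pmod Q$. Let $\btheta = \lambda\xx$. Since $Q\xx\in\Z^r$ and $Q\xx\cdot\xx = \omega$, we have $Q\btheta\in L$.

Now let $\vv = u\btheta + \mm$ with $Q\nmid u$ and $\mm\in L$. Then
\[
|\vv|^2 = \frac{u^2\lambda^2\omega}{Q} + 2u\lambda\,\xx\cdot\mm + |\mm|^2 \equiv \frac{u^2}{Q} \pmod 1.
\]
Moreover $\vv\cdot\xx\equiv u\lambda\omega/Q\not\equiv 0\pmod 1$, so $\vv\neq\mathbf 0$. If $P^r\mid u\lambda$, then $\vv\in\Z^r$ and thus $|\vv|\geq 1$. Otherwise, let $i\leq r$ be the least index such that $P^i\nmid u\lambda$. Then the $i$th coordinate of $\vv$ lies in $P^{-1}\Z\setminus\Z$, so $|\vv|\geq 1/P$.
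\end{proof}

For the rest of this section we fix $r\in\N$ and a prime $p$. In case (i) of Theorem \ref{theorem2}, $p$ is the prime in the hypothesis. In cases (ii) and (iii), it is any prime not dividing the resultant of $h$ and $h'$. Let $\RR$ be the set of roots of $h$ in $\Z_p$; in all cases these roots are simple.

If $\RR = \emptyset$, then $h$ has no root modulo some power of $p$, and $\chi_h(N)$ is bounded. So assume that $\RR\neq\emptyset$, and for each $y\in\Z$ let $\rho(y)\in\RR$ be a root which is $p$-adically closest to $y$. Write $h(x) = g(x)\prod_{\rho\in\RR}(x - \rho)$. By compactness $|g|_p$ is bounded away from zero on $\Z_p$, and since the roots are distinct, so is $|y - \rho|_p$ for $\rho\neq\rho(y)$. Hence there is a power $B$ of $p$ such that
\begin{equation}
\label{nearestroot}
|y - \rho(y)|_p \leq B|h(y)|_p \quad\text{for all } y\in\Z.
\end{equation}
In particular, if $M\geq Y$ is a power of $p$, then
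\begin{equation}
\label{fewleft}
\#\{y\in\Z : |y|\leq Y,\; M\mid h(y)\} \lesssim 1.
\end{equation}
Finally, let $\RR_0 = \{\rho\in\RR\cap\Q : h''(\rho)\neq 0\}$.

\begin{lemma}
\label{lemmastep}
There is a constant $K\geq 1$, depending only on $h$ and $p$, with the following property. Let $P\geq 4$ and $M$ be powers of $p$, let $Q = P^{2r}$, and suppose that
\begin{equation}
\label{stephypothesis}
Q\mid M, \qquad M^2 Q\geq 2KP^2 Y.
\end{equation}
Then there is a set $E_M$ with $\cost(E_M)\lesssim P^{r + 2}$ such that for all $y\in\Z$ with $|y|\leq Y$ and $\rho(y)\in\RR_0$,
\[
h(y)\in E_M\cap M\Z \quad\Longrightarrow\quad MQ\mid h(y).
\]
\end{lemma}
\begin{proof}
Suppose that $\rho(y) = a/b\in\RR_0$, in lowest terms, and write $n = h(y)$ and $w = by - a$. Taylor's formula gives
\[
b^d n = c_1 w + c_2 w^2 + \cdots + c_d w^d,
\]
where the integers $c_j = b^{d - j}h^{(j)}(a/b)/j!$ satisfy $c_1 c_2\neq 0$. Squaring gives $b^{2d}n^2\equiv c_1^2 w^2\pmod{w^3}$, and therefore
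\[
c_2 b^{2d}n^2 \equiv c_1^2 b^d n - c_1^3 w \pmod{w^3}.
\]
If $M\mid n$, then $M\mid Bw$ by \eqref{nearestroot}. Multiplying the last congruence by $B^3$, we then obtain
\begin{equation}
\label{inverse}
k_2 n^2 \equiv k_1 n + k_0 w \pmod{M^3},
\end{equation}
where $k_0,k_1,k_2$ are nonzero integers depending only on $h$, $p$, and the root $a/b$. Choose $K$ so that $|k_1|,|k_2|\leq K$ and $|k_0 w|\leq KY$ for all roots in $\RR_0$ and all $|y|\leq Y$.

With $L$ and $\btheta$ as in Proposition \ref{propositionlattice}, let $E_M$ be the set of integers $n$ such that
\begin{equation}
\label{EM1}
\left\|\frac{n}{M^2 Q}\right\| < \frac{1}{2KP^2}
\end{equation}
and
\begin{equation}
\label{EM2}
M\nmid n \quad\text{or}\quad \dist\left(\frac nM\,\btheta,L\right)\leq\frac{1}{\sqrt{2K}}\cdot
\end{equation}
By Lemma \ref{lemmacost}(b,d,f), we have $\cost(E_M)\lesssim P^2 S = P^{r + 2}$.

Now suppose that $|y|\leq Y$, $\rho(y)\in\RR_0$, and $n = h(y) = Mu\in E_M$ with $u\in\Z$. Since $M^2 Q\mid M^3$, dividing \eqref{inverse} by $M^2 Q$ gives a congruence modulo $1$. Together with \eqref{EM1} and \eqref{stephypothesis}, it yields
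\begin{equation}
\label{tooclose}
\left\|\frac{k_2 u^2}{Q}\right\| \leq K\left\|\frac{n}{M^2 Q}\right\| + \frac{KY}{M^2 Q} < P^{-2}.
\end{equation}
By \eqref{EM2}, there exists $\vv\in u\btheta + L$ with $|\vv|^2\leq 1/(2K)$. If $Q\nmid u$, then by \eqref{lattice} the number $k_2 u^2/Q$ is congruent modulo $1$ to $k_2|\vv|^2$, whose absolute value lies in $[P^{-2},1/2]$. This contradicts \eqref{tooclose}, so $Q\mid u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}(i)]
In this case $\RR = \RR_0$. Let $P\geq 4$ be the least power of $p$ such that $P^{6r - 2}\geq 2KY$, and let $Q = P^{2r}$. Then \eqref{stephypothesis} holds for both $M = Q$ and $M = Q^2$. Let
\[
E = Q\Z\cap E_Q\cap E_{Q^2}.
\]
If $|y|\leq Y$ and $h(y)\in E$, then two applications of Lemma \ref{lemmastep} show that $Q^3\mid h(y)$. Since $Q^3\geq Y$, by \eqref{fewleft} there are only boundedly many such $y$. By Lemma \ref{lemmacost}(c), deleting the corresponding nonzero values $h(y)$ from $E$ multiplies its cost by a bounded factor. So
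\[
\chi_h(N) \lesssim \cost(E) \lesssim P^{2r}(P^{r + 2})^2 \asymp Y^{(4r + 4)/(6r - 2)}.
\]
The exponent tends to $2/3$ as $r\to\infty$.
\end{proof}

For the other two cases we recall a consequence of the $p$-adic form of Roth's theorem (\cite{Ridout}; see \cite[\S6.2]{BombieriGubler}). If $\rho\in\Z_p\setminus\Z$ is algebraic over $\Q$ and $\epsilon > 0$, then
\begin{equation}
\label{ridout}
|z - \rho|_p \gtrsim (1 + |z|)^{-1 - \epsilon} \quad\text{for all } z\in\Z.
\end{equation}
(For rational $\rho$ this is elementary. For irrational $\rho$ the constant is ineffective.)

\begin{proof}[Proof of Theorem \ref{theorem2}(ii) and (iii)]
Let $P\geq 4$ be the least power of $p$ such that $P^{4r - 2}\geq 2KY$, and let $Q = P^{2r}$. By the choice of $p$, the number $h'(\rho)$ is a unit of $\Z_p$ for each $\rho\in\RR$. Choose integers $\gamma_\rho$ and $z_\rho$ with
\[
\gamma_\rho h'(\rho)\equiv 1, \quad z_\rho\equiv\rho \pmod{Q^2}, \qquad |z_\rho|\leq Q^2/2,
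\]
and let
\[
E = \{n\in Q\Z : \|\gamma_\rho n/Q^2\| < P^{-2} \text{ for all } \rho\in\RR\}.
\]
By Lemma \ref{lemmacost}(b), we have $\cost(E)\leq P^{2r + 2d}$.

\begin{claim}
\label{claimintegral}
If $|y|\leq Y$ and $h(y)\in E$, then $\rho(y)\in\Z$.
\end{claim}
\begin{subproof}
Write $n = h(y)$ and $\rho = \rho(y)$. Since $Q\mid n$ and $p$ does not divide the resultant of $h$ and $h'$, Hensel's lemma gives $y\equiv\rho\pmod Q$. So $n\equiv h'(\rho)(y - \rho)\pmod{Q^2}$, i.e.\ $z_\rho\equiv y - \gamma_\rho n\pmod{Q^2}$. It follows that
\[
\frac{|z_\rho|}{Q^2} \leq \frac{Y}{Q^2} + \left\|\frac{\gamma_\rho n}{Q^2}\right\| < 2P^{-2}.
\]
Thus $|z_\rho| < 2P^{4r - 2}$, while $|z_\rho - \rho|_p\leq P^{-4r}$. If $\rho\notin\Z$, then \eqref{ridout} with $\epsilon = 1/(4r)$ gives $P\lesssim 1$, which is false for large $N$.
\end{subproof}

In case (iii), Claim \ref{claimintegral} shows that $E$ contains no value $h(y)$ with $|y|\leq Y$. So
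\[
\chi_h(N) \lesssim Y^{(2r + 2d)/(4r - 2)}.
\]
In case (ii), every integer root belongs to $\RR_0$, and \eqref{stephypothesis} holds for $M = Q$. If $|y|\leq Y$ and $h(y)\in E\cap E_Q$, then Claim \ref{claimintegral} and Lemma \ref{lemmastep} give $Q^2\mid h(y)$. Since $Q^2\geq Y$, we can apply \eqref{fewleft} and Lemma \ref{lemmacost}(c) as before to get
\[
\chi_h(N) \lesssim \cost(E\cap E_Q) \lesssim Y^{(3r + 2d + 2)/(4r - 2)}.
\]
As $r\to\infty$, the two exponents tend to $1/2$ and $3/4$, respectively.
\end{proof}

\section{Proof of Theorem \ref{theorem3}}
\label{sectiontheorem3}

If $x$, $x + y$, and $x + y^2$ have the same color, then every condition imposed on monochromatic differences applies to both $y$ and $y^2$. We perturb the vector $\btheta$ so that a single condition is used twice: applied to $y$ it forces $Q\mid y$, and applied to $y^2$ it forces $|y|/Q$ to be large. In this section all implied constants are absolute.

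Fix $r\in\N$, and let $P\geq 4$ be the least power of $2$ such that $P^{6r}\geq 16rN$. Let $S = P^r$ and $Q = S^2$, and let $L$ and $\btheta$ be as in Proposition \ref{propositionlattice}.

\begin{lemma}
\label{lemmarandom}
There exists $\bt\in[0,S)^r$ such that $\dist(z^2\bt,L) > 1/4$ for all $z = 1,\ldots,S$.
\end{lemma}
\begin{proof}
Choose $\bt$ uniformly at random. For each $z$, the point $z^2\bt$ is uniformly distributed modulo $S\Z^r$, and hence modulo $L$. The torus $\R^r/L$ has volume $S$, and a ball of radius $1/4$ has volume at most $2^{-r}$. So the probability that $\dist(z^2\bt,L)\leq 1/4$ is at most $2^{-r}/S$, and the sum of these probabilities over $z$ is less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem3}]
Let $\bphi = \btheta + \bt/Q^2$, and let
\[
E = \{n\in\Z : \dist(n\bphi,L)\leq 1/4,\;\; \|n/Q\| < P^{-2}\}.
\]
We claim that there is no $y\in\Z$ with $0 < y^2\leq N$ and $y,y^2\in E$. Suppose that $y$ is such an integer. Then $|y|\leq S^3/(4\sqrt r)$ and $|\bt|\leq\sqrt r\,S$, so $|y\bt|/Q^2\leq 1/4$. Since $y\in E$, there exists $\vv\in y\btheta + L$ with $|\vv|\leq 1/2$. If $Q\nmid y$, then \eqref{lattice} gives
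\[
\|y^2/Q\| = |\vv|^2 \geq P^{-2},
\]
which is incompatible with $y^2\in E$. So $y = Qz$, where $1\leq|z|\leq S$. But $Q\btheta\in L$, and hence
\[
y^2\bphi = z^2 Q^2\btheta + z^2\bt \in z^2\bt + L.
\]
By Lemma \ref{lemmarandom}, this is also incompatible with $y^2\in E$, which proves the claim.

It follows that $[N]$ can be partitioned into at most $\cost(E)$ sets containing no nonlinear Roth configuration. Since $P\leq 4(16rN)^{1/(6r)}$, Lemma \ref{lemmacost}(b,f) gives
\[
\cost(E) \leq \lceil 4\sqrt r\rceil^r P^{r + 2} \leq N^{1/6}\exp\left(O\left(r\log(2r) + \frac{\log N}{r}\right)\right).
\]
Taking $r = \big\lceil\sqrt{\log N/\log\log N}\,\big\rceil$ finishes the proof.
\end{proof}

\end{document}
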